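\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The exact diameter of randomly twisted hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random twisted hypercube $\bG_n$ consists of two arbitrarily coupled copies of $\bG_{n-1}$, joined by a uniformly random perfect matching. Arag\~ao, Collares, Dahia and Marciano proved that its diameter is $(1+o(1))n/\log_2 n$ with high probability. We show that, for every coupling,
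\[
\diam(\bG_n)=\left\lceil \frac{n+\log_2\ln n}{\log_2 n}+O\left(\frac{1}{(\log_2 n)^2}\right)\right\rceil+1
\]
with high probability. In particular, for a set of dimensions of density one, the diameter is exactly $\lceil n/\log_2 n\rceil+1$ with high probability.
\end{abstract}

\maketitle

\section{Introduction}

A twisted hypercube of dimension $1$ is a single edge, and one of dimension $n$ is formed by joining two twisted hypercubes of dimension $n-1$ with a perfect matching. The result is always an $n$-regular graph on $2^n$ vertices, and the hypercube $Q_n$ is one example. In the \emph{random twisted hypercube} $\bG_n$ of Benjamini, Dikstein, Gross and Zhukovskii~\cite{BDGZ}, each half is distributed as $\bG_{n-1}$, the two halves may be coupled in any way, and the matching between them is uniform and independent of both. Independent halves give the earlier model of Dudek, P\'erez-Gim\'enez, Pra{\l}at, Qi, West and Zhu~\cite{DPPQWZ}, and identical halves give the \emph{random duplicube}. Throughout, $\log$ is the logarithm to base $2$ and $\ln$ is the natural logarithm.

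Much of the interest in these graphs comes from their small diameter. A ball of radius $d\geq 3$ in an $n$-regular graph has at most $n^d$ vertices, so for large $n$ no $n$-regular graph on $2^n$ vertices has diameter below $\lceil n/\log n\rceil$. While $Q_n$ has diameter $n$, Zhu~\cite{Zhu} found explicit twisted hypercubes of diameter $(1+o(1))n/\log n$. In the random setting, the estimate
\[
\diam(\bG_n)=\frac{n}{\log n}+O\left(\frac{n}{(\log n)^2}\right)
\]
was shown to hold with high probability for independent halves in~\cite{DPPQWZ}, and for the duplicube in~\cite{BDGZ}. For general couplings, the upper bound $O(n\log\log\log n/\log\log n)$ of~\cite{BDGZ} was improved by Arag\~ao, Collares, Dahia and Marciano~\cite{ACDM}, who obtained
\[
\diam(\bG_n)=\frac{n}{\log n}+O\left(\frac{n\log\log n}{(\log n)^2}\right).
\]
To our knowledge these are the best previous bounds. Each of them leaves at least order $n/(\log n)^2$ possible values. Our main result leaves at most two, and for almost all $n$ only one. Set
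\[
D_n=\log_n\big(2^n n\ln n\big)=\frac{n+\log\ln n}{\log n}+1 .
\]

\begin{thm}\label{thm:main}
There is an absolute constant $C>0$ such that, whatever the joint distributions used to construct $\bG_n$,
\[
\left\lceil D_n-\frac{C}{(\log n)^2}\right\rceil\leq\diam(\bG_n)\leq\left\lceil D_n+\frac{C}{(\log n)^2}\right\rceil
\]
with high probability as $n\to\infty$.
\end{thm}

It follows that $\bG_n$ typically misses the counting bound for regular graphs by exactly one.

\begin{cor}\label{cor:main}
With high probability, $\diam(\bG_n)-\lceil n/\log n\rceil\in\{1,2\}$. This difference equals $1$ with high probability along a set of dimensions of natural density one, and equals $2$ with high probability along an infinite set of dimensions.
\end{cor}

Let us explain where $D_n$ comes from, and then outline the proof. Take $u$ and $v$ in different halves of $\bG_n$, and let $d\approx n/\log n$. A path from $u$ to $v$ must use the last matching, and roughly $dn^{d-1}$ walks of length $d$ from $u$ use it exactly once. We therefore expect about $\lambda=dn^{d-1}/2^{n-1}$ of them to end at $v$, and $\dist(u,v)>d$ should have probability close to $e^{-\lambda}$. There are $2^{2n-2}$ such pairs, so the last distant pair should disappear when $\lambda\approx 2n\ln 2$, that is, when $d\approx D_n$.

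For the upper bound we follow~\cite{ACDM} in combining a lower bound on the size of balls with the independence of the last matching. There, a ball of slowly growing radius $t$ is shown deterministically to have at least $\binom{n+1}{t}$ vertices. We prove instead that, with very high probability, every ball of radius up to almost $n/\log n$ has $(1-o(1))n^t$ vertices (Lemma~\ref{lem:spread}). Exposing a neighbourhood edge by edge is a classical method, used for random regular graphs by Bollob\'as and Fernandez de la Vega~\cite{BF}, and recently by Baran and \v{S}arkovi\'c~\cite{BS} to study mixing in the model with independent halves. Our difficulty is that different copies of $\bG_k$ inside $\bG_n$ may be correlated in any way. We therefore explore only the nested chain of copies containing one vertex $x$, and record a list of walks from $x$ that cause collisions. We then show, deterministically, that most long walks contain no listed walk, and that those which contain none have distinct endpoints.

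The lower bound has to go beyond counting. We show that the expected number of pairs at distance greater than $d$ is at least about $2^{2n}e^{-\lambda}$. A direct second moment calculation would require the probability that two pairs are both distant to within a factor $1+o(1)$. We avoid this by using the Poincar\'e inequality for random transpositions~\cite{DS}, which allows us to lose a factor $e^{o(n)}$.

\section{The proof}

We use the notation of~\cite{ACDM}. The vertex set of $\bG_n$ is $\{0,1\}^n$, and its two \emph{halves} are distinguished by the last coordinate. For a vertex $x$ and $k\in[n]$, let $\bG_k(x)$ be the subgraph induced by the vertices that agree with $x$ in all coordinates above $k$, and let $M_k(x)$ be the matching between the halves of $\bG_k(x)$. By induction $\bG_k(x)$ is distributed as $\bG_k$, and so
\begin{equation}\label{eq:model}
\text{conditionally on the two halves of $\bG_k(x)$, the matching $M_k(x)$ is uniform.}
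\end{equation}
Write $\eta_k(x)$ for the partner of $x$ in $M_k(x)$, and $\alpha(u,v)$ for the largest coordinate in which two distinct vertices $u$ and $v$ differ. Repeatedly correcting this coordinate gives the greedy bound $\dist(u,v)\leq\alpha(u,v)$ of~\cite{BDGZ,ACDM}.

A \emph{word} is a finite sequence of letters from $[n]$, and it is \emph{reduced} if consecutive letters are different. A word $P=a_1\cdots a_r$ has length $|P|=r$, and it describes a walk from $x$ to the vertex $xP=\eta_{a_r}\circ\cdots\circ\eta_{a_1}(x)$. Let $B(x,t)$ be the ball of radius $t$ around $x$. Both the number of words of length at most $t$, and the size of a ball of radius $t$ in a graph of maximum degree at most $n$, are at most $(1+2/n)n^t$. We assume throughout that $n$ is sufficiently large, and all implicit constants are absolute.

The proof rests on two lemmas. Call a twisted hypercube of dimension $n$ \emph{spread} if
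\[
|B(x,t)|\geq\big(1-n^{-1/10}\big)(n-1)^t
\]
for every vertex $x$ and every integer $0\leq t\leq(1-2/\log n)\,n/\log n$.

\begin{lem}\label{lem:spread}
The graph $\bG_n$ is spread with probability at least $1-\exp(-n^{5/4})$.
\end{lem}

The second lemma concerns the last matching alone. Fix halves $H_0$ and $H_1$, with vertex sets $V_0$ and $V_1$ of size $N=2^{n-1}$, and let $G$ be obtained by adding a uniformly random perfect matching $M$ between them. Say that an integer $d$ is \emph{admissible} for $n$ if $|d-n/\log n|\leq 4$, and put
\[
\lambda=\lambda_n(d)=\frac{dn^{d-1}}{2^{n-1}}.
\]
By a \emph{pair} we mean an element $p=(u,v)$ of $V_0\times V_1$, and $p$ is \emph{far} if $\dist_G(u,v)>d$. Let $X$ be the number of far pairs, and let $\beta_i$ be the proportion of elements $(x,y)\in V_i\times V_i$ with $\dist_{H_i}(x,y)\geq d$.

\begin{lem}\label{lem:last}
Let $d$ be admissible for $n$.
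\begin{enumerate}[label=\textup{(\alph*)}]
\item If $H_0$ and $H_1$ are spread, then each pair is far with probability at most $e^{-(1-O(1/\log n))\lambda}$.
\item If $\lambda\leq 2n$, then $\Ex[X]\geq\beta_0\beta_1N^2e^{-(1+O(\log n/n))\lambda}$.
\item If $\lambda\leq 2n$, then $\Var(X)\leq 32n^2N^3$. If, in addition, $H_0$ and $H_1$ are spread, then
\[
\Var(X)\leq\big(N^3+N^2e^{\lambda}\big)e^{-2\lambda+O(n/\log n)}.
\]
\end{enumerate}
\end{lem}

We prove these statements in order, and then deduce Theorem~\ref{thm:main}.

\subsection{The growth of balls}

Give a word $P$ the \emph{weight} $w(P)=(n-1)^{-|P|}$, and extend $w$ additively to sets of words. For a set of words $\cA$, write $x\cA=\{xP:P\in\cA\}$.

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Set
\[
\eps=\frac1{\log n},\qquad k_0=\lceil n^{2/5}\rceil\qquad\text{and}\qquad R_k=\left\lfloor\frac{(1-\eps)k}{\log n}\right\rfloor .
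\]
For $k\geq k_0$, the number of words of length at most $R_k$ is at most $2^{1+(1-\eps)k}\leq 2^{k-2}$.

\medskip\noindent\emph{Step 1: the exploration.}
For each vertex $x$ and each $k_0\leq k\leq n$ we construct a set $\cA_k(x)$ of reduced words over $[k]$ of length at most $R_k$. This set will contain the empty word, it will be determined by $\bG_k(x)$, and the map $P\mapsto xP$ will be injective on it. Along the way we declare certain non-empty words \emph{forbidden at $x$}.

Let $\cA_{k_0}(x)$ consist of the words over $[k_0]$ of length at most one. For $k>k_0$, reveal the two halves of $\bG_k(x)$, which determine $\cA_{k-1}(z)$ for every vertex $z$ of $\bG_k(x)$, and start with $\cA=\cA_{k-1}(x)$. Go through the reduced words $W=Uk$ over $[k]$ that end in $k$ and have length at most $R_k$, in a fixed order in which shorter words come first. If $U\notin\cA$, skip $W$. Otherwise the vertex $xU$ is already known, and we \emph{process} $W$ as follows.
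\begin{enumerate}[label=(\roman*)]
\item Reveal the edge of $M_k(x)$ at $xU$, and let $z=xW$ be its other end.
\item Let $\cQ_W$ be the set of words $Q$ over $[k-1]$ such that $|Q|\leq R_k$ and $zQ\in x\cA$, and set $\xi_W=\min\{1,w(\cQ_W)\}$.
\item If $\xi_W=1$, forbid $W$ at $x$. Otherwise, forbid $WQ$ at $x$ for every $Q\in\cQ_W$.
\item Add to $\cA$ all the words $WQ$ with $Q\in\cA_{k-1}(z)\setminus\cQ_W$ and $|WQ|\leq R_k$.
\end{enumerate}
Let $\cA_k(x)$ be the final value of $\cA$. The words added in (iv) have distinct endpoints by induction, and these endpoints are new by the definition of $\cQ_W$. Hence $\cA_k(x)$ has the required properties. Note also that the words forbidden in (iii) have total weight $w(W)\xi_W$.

In addition, we forbid at every vertex all words of length $2$ over $[k_0]$ and, for each $k_0<k\leq(1-\eps)n$, all words of length $R_k+1$ over $[k]$. These additional words have total weight at most
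\begin{equation}\label{eq:small}
\frac{k_0^2}{(n-1)^2}+n\Big(1-\frac\eps2\Big)^{R_{k_0}}\leq 3n^{-6/5}.
\end{equation}
Let $\cF(x)$ be the set of all words forbidden at $x$.

\medskip\noindent\emph{Step 2: the forbidden words have small weight.}
Fix $x$. Call a processed word \emph{fresh} if the edge in (i) had not been revealed earlier in the construction of $\cA_k(x)$, and \emph{stale} otherwise. We first charge the stale words to fresh ones.

Let $W=Uk$ be stale, and let $W_0=U_0k$ be the fresh word that revealed its edge. Then $|W_0|\leq|W|$, and $xU$ is equal to $xU_0$ or to $xW_0$. Since $U$ and $U_0$ are distinct members of $\cA_k(x)$, we must have $xU=xW_0$. By injectivity again, $W_0$ determines $U$, and hence $W$. Moreover, $W_0\notin\cA_k(x)$, because $W_0$ ends in $k$ and $U$ does not. By (iv), the empty word then belongs to $\cQ_{W_0}$, so $\xi_{W_0}=1$ and $w(W)\xi_W\leq w(W_0)\xi_{W_0}$. Consequently,
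\begin{equation}\label{eq:weight}
w(\cF(x))\leq 3n^{-6/5}+2\sum_{W\text{ fresh}}w(W)\xi_W,
\end{equation}
where the sum includes the fresh words from all levels $k_0<k\leq n$.

To bound this sum, run the explorations from $x$ for $k=k_0+1,\ldots,n$ in turn. Everything revealed before level $k$ is determined by $\bG_{k-1}(x)$, which is one of the halves of $\bG_k(x)$. By~\eqref{eq:model}, when a fresh word $W$ is processed at level $k$, the vertex $z$ is conditionally uniform among the unmatched vertices of one half, and there are at least $2^{k-2}$ of these. For each word $Q$ over $[k-1]$, the map $z\mapsto zQ$ is a known permutation of that half. Thus $Q\in\cQ_W$ with conditional probability at most $|\cA|/2^{k-2}\leq 8\cdot2^{-\eps k}$. The words over $[k-1]$ of length at most $R_k$ have total weight at most $R_k+1\leq n$, so the conditional expectation of $\xi_W$ is at most $8n2^{-\eps k_0}$.

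Define $Z_W=(n-1)^2w(W)\xi_W$ if $W$ is fresh, and $Z_W=0$ if $W$ is stale or skipped. If $W$ is the one-letter word $k$, then $\xi_W=0$, since at that moment $x\cA$ and $z$ lie in different halves. Hence $0\leq Z_W\leq1$ for every $W$. At level $k$ there are $(k-1)^{r-1}$ words $W$ of length $r$, so the words considered at each level have total weight at most $1$. The conditional expectations of the $Z_W$ are therefore bounded by deterministic numbers whose sum is at most
\[
\mu:=8n^42^{-\eps k_0}\leq 2^{-\eps k_0/2}.
\]
Using $\mu^{-Z_W}\leq1+Z_W/\mu$ and conditioning successively, we get $\Ex\big[\mu^{-\sum_WZ_W}\big]\leq e$. Markov's inequality now gives
\[
\pr\Big(\sum_WZ_W\geq n^{9/10}\Big)\leq e\mu^{n^{9/10}}\leq 2^{-n}\exp(-n^{5/4}).
\]
By~\eqref{eq:weight} and a union bound over $x$, with probability at least $1-\exp(-n^{5/4})$ we have
\begin{equation}\label{eq:light}
w(\cF(x))\leq 4n^{-11/10}\qquad\text{for every vertex $x$.}
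\end{equation}

\medskip\noindent\emph{Step 3: counting walks.}
Assume~\eqref{eq:light}, and fix $1\leq t\leq(1-2\eps)n/\log n$. Say that a reduced word is \emph{clean from $x$} if it cannot be written as $P_1P_2P_3$ with $P_2\in\cF(xP_1)$. If $P_1P_2P_3$ is clean from $x$, then $P_2$ is clean from $xP_1$. We claim that, for all $x$ and all $k\geq k_0$, every word $P$ over $[k]$ that is clean from $x$ and has length at most $t$ belongs to $\cA_k(x)$.

We use induction on $k$ and then on $|P|$. The case $k=k_0$ holds because the words of length $2$ over $[k_0]$ are forbidden, so let $k>k_0$. Observe that $|P|\leq R_k$: if $k\leq(1-\eps)n$ then the words of length $R_k+1$ over $[k]$ are forbidden, and otherwise $R_k\geq t$. If $P$ does not contain $k$, then $P\in\cA_{k-1}(x)\subset\cA_k(x)$. Otherwise write $P=WQ$, where $W=Uk$ and $Q$ is a word over $[k-1]$. By induction, $U\in\cA_k(x)$ and $Q\in\cA_{k-1}(xW)$. The word $U$ entered $\cA$ either at the start or when one of its prefixes was processed, and so before $W$ was considered. Thus $W$ was processed. Neither $W$ nor $WQ$ is forbidden at $x$, so $Q\notin\cQ_W$ by (iii), and $P$ was added in (iv). This proves the claim.

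There are $n(n-1)^{t-1}$ reduced words of length $t$. For $0\leq i<t$, there are at most $n(n-1)^{i-1}$ reduced words $P_1$ of length $i$. Each of them extends to at most $(n-1)^{t-i}w(\cF(xP_1))$ reduced words $P_1P_2P_3$ of length $t$ with $P_2\in\cF(xP_1)$. Summing over $i$ and using~\eqref{eq:light}, the proportion of reduced words of length $t$ that are not clean from $x$ is at most $4tn^{-11/10}\leq n^{-1/10}$. The clean ones lie in $\cA_n(x)$, and hence lead to distinct vertices of $B(x,t)$. So $\bG_n$ is spread.
\end{proof}

\subsection{The probability of being far}

We return to the setting of Lemma~\ref{lem:last}. Br\'egman's theorem~\cite{Bre} states that a balanced bipartite graph whose degrees on one side are $r_1,\ldots,r_m\geq 1$ has at most $\prod_i(r_i!)^{1/r_i}$ perfect matchings. We need the following consequence.

\begin{lem}\label{lem:avoid}
Let $m$ be large, and let $E$ be a set of edges of $K_{m,m}$ with maximum degree at most $m/2$. A uniformly random perfect matching of $K_{m,m}$ is disjoint from $E$ with probability at most
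\[
\exp\left(-\Big(1-\frac{2\ln m}{m}\Big)\frac{|E|}{m}\right).
\]
\end{lem}

\begin{proof}
Let $g(r)=\ln(r!)/r$. Since $\ln(r!)\leq(r+1)\ln(r+1)-r$, for $m/2\leq r<m$ we have
\[
g(r+1)-g(r)=\frac{r\ln(r+1)-\ln(r!)}{r(r+1)}\geq\frac{r-\ln(r+1)}{r(r+1)}\geq\frac1m\Big(1-\frac{2\ln m}{m}\Big).
\]
Let $f_1,\ldots,f_m$ be the degrees in $E$ on one side. By Br\'egman's theorem, the probability is at most $\exp\big(\sum_i(g(m-f_i)-g(m))\big)$, and the bound follows.
\end{proof}

For $x\in V_i$, let $S(x,s)$ be the set of vertices at distance exactly $s$ from $x$ in $H_i$, so that $|S(x,s)|\leq n^s$. Put $\rho=(1-3/\log n)\,n/\log n$, and let $I$ be the set of integers $s$ with $d-1-\rho\leq s\leq\rho$. For a pair $p=(u,v)$, define
\[
E_p=\bigcup_{s\in I}S(u,s)\times S(v,d-1-s),
\]
which we view as a set of possible edges of $M$. If $p$ is far, then $M\cap E_p=\emptyset$. The union is disjoint, $|E_p|\leq\lambda N$, and the maximum degree of $E_p$ is at most $n^\rho=2^{n-3n/\log n}$.

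\begin{proof}[Proof of Lemma~\ref{lem:last}\textup{(a)}]
The halves are spread and have dimension $n-1$, so for every vertex $x$ and every $1\leq s\leq\rho$,
\[
|S(x,s)|\geq\big(1-(n-1)^{-1/10}\big)(n-2)^s-2n^{s-1}=\big(1-O(1/\log n)\big)n^s .
\]
Since $d$ is admissible, $|I|\geq2\rho-d=(1-O(1/\log n))d$. It follows that
\begin{equation}\label{eq:Ep}
|E_p|\geq\big(1-O(1/\log n)\big)\lambda N,
\end{equation}
and it remains to apply Lemma~\ref{lem:avoid} to $E_p$.
\end{proof}

The same argument gives an estimate for two pairs, which we record for later. Suppose that the halves are spread and $\lambda\leq2n$, and let $T$ be a matching between $V_0$ and $V_1$ with at most $2d$ edges. At most $8dn^\rho\leq N$ edges of $E_p\cup E_{p'}$ meet a vertex of $T$. Applying Lemma~\ref{lem:avoid} to the other edges, with $m=N-|T|$, and using~\eqref{eq:Ep}, we obtain
\begin{equation}\label{eq:two}
\pr\big(\text{$p$ and $p'$ are far}\;\big|\;T\subset M\big)\leq\exp\left(-2\lambda+\frac{|E_p\cap E_{p'}|}{N}+O\Big(\frac n{\log n}\Big)\right).
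\end{equation}

For the bound in the other direction we must also exclude paths that use $M$ several times.

\begin{proof}[Proof of Lemma~\ref{lem:last}\textup{(b)}]
For $x\in V_i$, let $b(x)$ be the number of vertices of $H_i$ at distance at least $d$ from $x$ in $H_i$. It suffices to show that each pair $(u,v)$ is far with probability at least
\[
\frac{b(u)b(v)}{N^2}\,e^{-(1+O(\log n/n))\lambda}.
\]
We reveal $M$ one edge at a time, and measure distances in the graph formed by the halves and the edges revealed so far. We \emph{fail} if at some point $\dist(u,v)\leq d$.

First reveal the partners of $u$ and $v$. With probability at least $b(u)b(v)/N^2$, the partner of $u$ is at distance at least $d$ from $v$ in $H_1$, and the partner of $v$ is at distance at least $d$ from $u$ in $H_0$. In this case we have not failed, since a path from $u$ to $v$ uses exactly one of the two new edges.

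Let $h=\lfloor(d-1)/2\rfloor$, and perform rounds $s=1,\ldots,h$. At the start of round $s$, every unmatched vertex is at distance at least $s$ from $\{u,v\}$. During the round we reveal the partners of the unmatched vertices at distance exactly $s$ from $\{u,v\}$. The new edges have both ends at distance at least $s$ from $\{u,v\}$, so they do not change the balls of radius at most $s$ around $u$ or $v$. Hence round $s$ has at most $2(1+2/n)n^s$ steps, and after it every unmatched vertex is at distance at least $s+1$ from $\{u,v\}$. In total, at most $5n^{d/2}\leq N/n$ edges are revealed.

Suppose that we have not yet failed, and that in round $s$ we reveal the partner $z'$ of a vertex $z$ with, say, $\dist(u,z)=s$. Then $\dist(z,v)>d-s$ and $\dist(u,z')\geq s$, so no path from $u$ to $v$ of length at most $d$ can traverse the new edge from $z'$ to $z$. Thus we fail only if $z'\in B(v,d-1-s)$, which has conditional probability at most
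\[
q_s:=\Big(1+\frac4n\Big)\frac{n^{d-1-s}}{N}=O\Big(\frac{\lambda}{dn}\Big)=O\Big(\frac{\log n}{n}\Big).
\]
Since $2h\leq d$, we survive all the rounds with conditional probability at least
\[
\prod_{s=1}^h(1-q_s)^{2(1+2/n)n^s}\geq e^{-(1+O(\log n/n))\lambda}.
\]
If we do, then $(u,v)$ is far. Indeed, a path from $u$ to $v$ in $G$ that uses an unrevealed edge has at least $h+1$ edges before the first such edge, and at least $h+1$ after the last, and $2h+3>d$.
\end{proof}

\subsection{The variance}

In this subsection $d$ is admissible and $\lambda\leq2n$. Say that $(x,y)\in V_0\times V_1$ \emph{destroys} a pair $(u,v)$ if $(u,v)$ is far in $G$, but $\dist(u,v)\leq d$ once the edge $xy$ is added to $G$. Let $Y(x,y)$ be the number of pairs that $(x,y)$ destroys.

Diaconis and Shahshahani~\cite{DS} showed that the random walk on the symmetric group $S_N$ that transposes two independent uniformly chosen points has spectral gap $2/N$. Equivalently, if $\sigma\in S_N$ is uniform and $\sigma'$ is obtained from it by one step of this walk, then
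\begin{equation}\label{eq:poincare}
\Var f(\sigma)\leq\frac N4\,\Ex\big[(f(\sigma)-f(\sigma'))^2\big]=\frac N2\,\Ex\big[(f(\sigma)-f(\sigma'))_+^2\big]
\end{equation}
for every $f\colon S_N\to\mathbb R$, where $a_+=\max\{a,0\}$.

\begin{lem}\label{lem:var}
We have
\[
\Var(X)\leq\frac2N\sum_{(x,y)\in V_0\times V_1}\Ex\big[Y(x,y)^2\big].
\]
\end{lem}

\begin{proof}
Choose $x,x'\in V_0$ independently and uniformly, and let $y$ and $y'$ be their partners in $M$. Form $G'$ from $G$ by replacing $xy$ and $x'y'$ with the \emph{new} edges $xy'$ and $x'y$. We claim that a pair $(u,v)$ that is far in $G$ but not in $G'$ is destroyed by $(x,y')$ or by $(x',y)$.

Take a path from $u$ to $v$ in $G'$ of length at most $d$. The claim is clear if it uses only one new edge. Otherwise, suppose that it enters the first new edge at $z_1$ and leaves the second at $z_2$, so that $\dist_G(u,z_1)+\dist_G(z_2,v)\leq d-2$. The partner of $z_2$ in $M$ is an end of the first new edge. Hence, if only that edge is added to $G$, then $z_1$ and $z_2$ are at distance at most $2$, and the claim follows.

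Thus $X$ decreases by at most $Y(x,y')+Y(x',y)$ when we pass from $G$ to $G'$. Given $M$, each of $(x,y')$ and $(x',y)$ is uniform on $V_0\times V_1$. The lemma now follows from~\eqref{eq:poincare} and the inequality $(a+b)^2\leq2a^2+2b^2$.
\end{proof}

To apply~\eqref{eq:two}, we need to know that large overlaps are rare. Say that two pairs $p$ and $p'$, possibly equal, are \emph{linked} if $|E_p\cap E_{p'}|>10N$. This depends only on the halves.

\begin{lem}\label{lem:overlap}
For every pair $p$,
\[
\sum_{p'\textup{ linked to }p}\exp\big(|E_p\cap E_{p'}|/N\big)\leq n^{O(1)}\big(N+e^\lambda\big).
\]
\end{lem}

\begin{proof}
For vertices $x$ and $x'$ in the same half, say that $x'$ is \emph{$s$-close} to $x$ if $|S(x,s)\cap S(x',s)|\geq n^{s-1}$. Since
\[
\sum_{x'}|S(x,s)\cap S(x',s)|=\sum_{z\in S(x,s)}|S(z,s)|\leq n^{2s},
\]
at most $n^{s+1}$ vertices are $s$-close to $x$.

Write $p=(u,v)$ and $p'=(u',v')$. Let $J(p')$ be the set of $s\in I$ such that $u'$ is $s$-close to $u$ and $v'$ is $(d-1-s)$-close to $v$. We have
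\[
|E_p\cap E_{p'}|=\sum_{s,s'\in I}|S(u,s)\cap S(u',s')|\cdot|S(v,d-1-s)\cap S(v',d-1-s')|.
\]
Every term is at most $n^{d-1-|s-s'|}$, and a term with $s=s'\notin J(p')$ is at most $n^{d-2}$. Therefore
\begin{equation}\label{eq:overlap}
\frac{|E_p\cap E_{p'}|}{N}\leq\frac{|J(p')|n^{d-1}+5dn^{d-2}}{N}\leq\frac{|J(p')|}{d}\,\lambda+10 .
\end{equation}
In particular, $J(p')$ is non-empty if $p'$ is linked to $p$.

Let $1\leq j\leq d$. If $|J(p')|=j$, then the least and greatest elements $s_1$ and $s_2$ of $J(p')$ satisfy $s_2-s_1\geq j-1$. Given $s_1$ and $s_2$, there are at most $n^{s_1+1}$ choices for $u'$ and at most $n^{d-s_2}$ for $v'$. As $n^d\leq2n^4N$, the number of $p'$ with $|J(p')|=j$ is at most
\[
d^2n^{d+2-j}\leq2n^8N^{1-j/d}.
\]
The result follows from~\eqref{eq:overlap} by summing over $j$, since $N^{1-j/d}e^{\lambda j/d}\leq\max\{N,e^\lambda\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:last}\textup{(c)}]
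If $(x,y)$ destroys $(u,v)$, then there are words $P$ and $Q$ with
\begin{equation}\label{eq:words}
|P|+|Q|\leq d-1\qquad\text{and}\qquad\{u,v\}=\{xP,yQ\},
\end{equation}
where the walks are taken in $G$. The number of choices for $(P,Q)$ is at most $2dn^{d-1}\leq L:=4nN$. Hence $Y(x,y)\leq L$, and Lemma~\ref{lem:var} gives $\Var(X)\leq2NL^2=32n^2N^3$. Reversing the walks shows also that each pair is destroyed by at most $L$ elements of $V_0\times V_1$.

Now suppose that the halves are spread. The sum $\sum_{x,y}Y(x,y)^2$ counts the triples $((x,y),p,p')$ in which $(x,y)$ destroys both $p$ and $p'$. By~\eqref{eq:two} with $T=\emptyset$ and Lemma~\ref{lem:overlap}, the expected number of such triples with $p$ and $p'$ linked is at most
\[
L\sum_{p,p'\text{ linked}}\pr(\text{$p$ and $p'$ are far})\leq LN^2\big(N+e^\lambda\big)e^{-2\lambda+O(n/\log n)}.
\]

To count the other triples, fix $(x,y)$ and words $P,Q,P',Q'$ with $|P|+|Q|\leq d-1$ and $|P'|+|Q'|\leq d-1$. Follow the four walks, revealing the edges of $M$ as they are needed. This exposes a matching $T$ with at most $2d$ edges, and determines $\{xP,yQ\}$ and $\{xP',yQ'\}$. Conditionally on the outcome, $M$ is uniform among the perfect matchings containing $T$. If the two sets form pairs that are not linked, then by~\eqref{eq:two} both are far with conditional probability at most $e^{-2\lambda+O(n/\log n)}$. In view of~\eqref{eq:words}, the expected number of triples with $p$ and $p'$ not linked is thus at most $N^2L^2e^{-2\lambda+O(n/\log n)}$. Inserting the two estimates into Lemma~\ref{lem:var} completes the proof.
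\end{proof}

\subsection{The diameter}

We can now put the pieces together. Let $C$ be a sufficiently large absolute constant. The implicit constants below do not depend on $C$. Since $n^{D_n}=2^nn\ln n$, we have
\begin{equation}\label{eq:lambda}
\lambda_n(d)=2d\ln n\cdot n^{d-D_n}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the upper bound, let $d=\lceil D_n+C/(\log n)^2\rceil$. Then $d\geq n/\log n$, so~\eqref{eq:lambda} gives
\[
\lambda_n(d)\geq\Lambda:=\Big(1+\frac{C}{2\log n}\Big)2n\ln2 .
\]
By the greedy bound, we need only consider vertices $u$ and $v$ with $\alpha(u,v)=k$ for some $d<k\leq n$. The function $k\mapsto\ln\lambda_k(d)$ is concave, and $\lambda_d(d)=d^d/2^{d-1}\geq\Lambda$, so $\lambda_k(d)\geq\Lambda$ throughout this range. Let $d_k\leq d$ be the least positive integer with $\lambda_k(d_k)\geq\Lambda$. By minimality, $\lambda_k(d_k)\leq2k\Lambda\leq k^3$. Hence $k^{d_k-1}\leq2^kk^3$, while $k^{d_k}\geq d_kk^{d_k-1}\geq2^k$, and so $d_k$ is admissible for $k$.

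Condition on the halves of $\bG_k(u)$. If they are spread, then by~\eqref{eq:model} and Lemma~\ref{lem:last}(a), applied in dimension $k$, the probability that $\dist(u,v)>d$ is at most
\[
e^{-(1-O(1/\log n))\Lambda}\leq2^{-2n}e^{-n/\log n},
\]
where we used that $\log k\geq\frac12\log n$ and that $C$ is large. By Lemma~\ref{lem:spread}, the probability that $\bG_j(x)$ fails to be spread for some $x$ and some $j\geq d$ is at most $n2^n\exp(-d^{5/4})=o(1)$. A union bound over $u$ and $v$ now shows that $\diam(\bG_n)\leq d$ with high probability.

For the lower bound, let $d=\lceil D_n-C/(\log n)^2\rceil-1$. Then $0\leq d-n/\log n\leq2$, so $d$ is admissible for $n$ and $d-1$ is admissible for $n-1$. Moreover, by~\eqref{eq:lambda},
\begin{equation}\label{eq:sub}
\lambda=\lambda_n(d)\leq\Big(1+\frac{2\log n}{n}\Big)2^{-C/\log n}\cdot2n\ln2\leq2n\ln2-\frac{Cn}{2\log n}.
\end{equation}

We first show that $\beta_0,\beta_1\geq e^{-6}$ with high probability, by applying Lemma~\ref{lem:last} one dimension lower, with $d-1$ in place of $d$. We have $\lambda':=\lambda_{n-1}(d-1)\leq2\lambda/n\leq3$. A ball of radius $d-2$ in a half of $\bG_{n-1}$ contains a proportion at most $2\lambda'/(d-1)=o(1)$ of that half. Let $X'$ be the number of pairs in opposite halves of $\bG_{n-1}$ at distance at least $d$. Conditionally on these halves, parts (b) and (c) give
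\[
\Ex[X']\geq(1-o(1))e^{-3}N^2/4\qquad\text{and}\qquad\Var(X')=O(n^2N^3).
\]
By Chebyshev's inequality, $X'\geq e^{-6}N^2$ with high probability. Each half of $\bG_n$ is distributed as $\bG_{n-1}$, so the assertion follows.

Together with Lemma~\ref{lem:spread}, this shows that with high probability the halves of $\bG_n$ are spread and satisfy $\beta_0,\beta_1\geq e^{-6}$. Condition on such halves. By Lemma~\ref{lem:last}(b) we have $\Ex[X]\geq N^2e^{-\lambda-O(\log n)}$, and so by Lemma~\ref{lem:last}(c) and~\eqref{eq:sub},
\[
\pr(X=0)\leq\frac{\Var(X)}{\Ex[X]^2}\leq\Big(\frac1N+\frac{e^\lambda}{N^2}\Big)e^{O(n/\log n)}\leq\Big(\frac1N+4e^{-Cn/(2\log n)}\Big)e^{O(n/\log n)}=o(1),
\]
since $C$ is large. Hence $\diam(\bG_n)\geq d+1$ with high probability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $f(n)=n/\log n$ and $\delta_n=(\log\ln n)/\log n$. Both bounds in Theorem~\ref{thm:main} have the form $\lceil f(n)+(1+o(1))\delta_n\rceil+1$, which proves the first assertion. For large $n$, both equal $\lceil f(n)\rceil+1$ if $\lceil f(n)\rceil-f(n)\geq2\delta_n$, and both equal $\lceil f(n)\rceil+2$ if $\lceil f(n)\rceil-f(n)\leq\delta_n/2$. Since $f(n+1)-f(n)=(1+o(1))/\log n$, the dimensions with a given large value of $\lceil f(n)\rceil$ form an interval of length $(1+o(1))\log n$. All but the last $O(\log\log n)$ of them satisfy the first condition, and the very last satisfies the second.
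\end{proof}

\begin{remark}
Theorem~\ref{thm:main} leaves two possible values only when $D_n$ is within $C/(\log n)^2$ of an integer. As $D_{n+1}-D_n=(1+o(1))/\log n$, each large integer accounts for at most one such dimension, and we do not decide between the two values there. Note also that the proof uses nothing about the law of $\bG_n$ other than~\eqref{eq:model}, so different subcubes may use different couplings.
\end{remark}

\end{document}
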